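\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Latt}{Latt}
\DeclareMathOperator{\Kdim}{Kdim}
\newcommand{\m}{\mbox{\rm mod-$R$}}
\newcommand{\lm}{\mbox{\rm $R$-mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
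\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Large tilting modules, weights and dimension vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary artin algebra, we classify the tilting modules of projective dimension at most one that are product-complete, and those that are noetherian over their endomorphism ring. Both kinds are given by finite towers of integral weights. For a hereditary artin algebra $R$, tame or wild, the answer is numerical: the two halves of the associated torsion pair share no non-zero dimension vector, and the dimension vectors of the appropriate half form a finitely generated monoid. It follows that the number of large tilting modules of either kind is zero, finite and positive, or countably infinite, according as $R$ is of finite, tame or wild type. We also show that an endofinite tilting module of any finite projective dimension over an artin algebra is equivalent to a finitely generated one.
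\end{abstract}

\maketitle

\section*{Introduction}

A tilting module $T$ of projective dimension at most one over an artin algebra $R$ may be large, that is, not equivalent to any finitely generated tilting module. Nevertheless it is governed by finitely generated modules. Those that are generated by $T$ form the torsion class of a torsion pair $(\Tcal,\Fcal)$ in \m, this pair determines $T$ up to equivalence, and every torsion class containing the injectives occurs \cite{BH,KT}. So it should be possible to read off the finiteness properties of $T$ from $(\Tcal,\Fcal)$.

Angeleri H\"ugel, Kerner and Trlifaj \cite{AKT} settled this for two tilting modules over an indecomposable representation-infinite hereditary artin algebra. These are the module $W$, for which $\Tcal$ consists of the preinjective modules, and the Lukas module $L$, for which $\Fcal$ consists of the preprojective modules. Their main result says that $W$ is product-complete if and only if $L$ is endonoetherian, if and only if $R$ is tame. They also show that $L$ is never product-complete and $W$ is never endonoetherian. Later, Angeleri H\"ugel and S\'anchez \cite{AS} listed all large tilting modules over a tame hereditary algebra, and determined the endonoetherian and the $\Sigma$-pure-injective ones in their list. Large tilting modules over domestic and tubular concealed canonical algebras are treated in \cite{AK}, and product-complete tilting complexes over commutative noetherian rings in \cite{HM}. Over a general ring, a tilting module is endonoetherian precisely when its dual is $\Sigma$-pure-injective \cite[9.9]{AH}, and a cotilting module is $\Sigma$-pure-injective precisely when its heart is locally noetherian \cite{CMT}. These two results reformulate the problem, but they do not say which torsion pairs occur.

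\medskip

In this paper we answer the question for all tilting modules of projective dimension at most one over all artin algebras. The answer is simplest when $R$ is hereditary. Write $[\Tcal]$ and $[\Fcal]$ for the monoids of dimension vectors of $\Tcal$ and $\Fcal$. Then, by Theorem \ref{main},
\begin{align*}
T\text{ is product-complete}&\iff [\Tcal]\cap[\Fcal]=0\text{ and $[\Fcal]$ is finitely generated},\\
T\text{ is endonoetherian}&\iff [\Tcal]\cap[\Fcal]=0\text{ and $[\Tcal]$ is finitely generated}.
\end{align*}
If $R$ has $n$ simple modules, an endonoetherian tilting module has Krull dimension at most $n/2$ over its endomorphism ring, and this bound is attained (Theorem \ref{krull} and Example \ref{chain}). Moreover, although $W$ and $L$ lose their finiteness properties in the wild case, the wild algebras are exactly those with infinitely many large product-complete, or endonoetherian, tilting modules (Theorem \ref{type}).

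For an arbitrary artin algebra the numerical conditions are still sufficient, but they fail to be necessary already in global dimension two (Example \ref{gentle}). The general classification, Theorem \ref{general}, uses finite sequences of integral weights, each defined on the category of semistable modules of its predecessor. For projective dimension greater than one we settle only the case in which both finiteness conditions hold: an endofinite tilting module is never large (Theorem \ref{endofinite}).

\medskip

Several ingredients come from elsewhere. That a single integral weight produces a noetherian heart is an instance of an observation of Abramovich and Polishchuk \cite[5.0.1]{AbP}; for the cosilting theory of such torsion pairs see \cite[\S 9]{A}. The condition $[\Tcal]\cap[\Fcal]=0$, and polyhedrality of the cones spanned by $[\Tcal]$ and $[\Fcal]$, are used by Asai \cite{As} in a characterization of functorially finite torsion classes. Our proof that $[\Fcal]$ is finitely generated is modelled on the theory of general representations of quivers \cite{Sch,DW}, with a chain condition taking the place of genericity. This is why no assumption on the ground field is needed.

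\medskip

After some preliminaries in Section 1, we express the finiteness conditions on $T$ in Section 2 as chain conditions on the heart of $(\Tcal,\Fcal)$. Section 3 determines the torsion pairs with noetherian heart. Section 4 contains the numerical criterion for hereditary algebras, and Section 5 the application to representation type, including a derivation of the results on $W$ and $L$ from \cite{AKT}.

\section{Preliminaries}

\subsection{Notation.}
Throughout, $R$ is an artin algebra over a commutative artinian ring $k$, with standard duality $D$ and with $n$ simple modules. We write \m\ and \lm\ for the categories of finitely generated right and left modules. The simple modules identify $K_0(\m)$ with $\Z^n$, and the class $[M]\in\N^n$ of a module is its \emph{dimension vector}. For $\Xcal\subseteq\m$ we put $[\Xcal]=\{[X]\mid X\in\Xcal\}$. The class of middle terms of exact sequences $0\to X\to M\to Y\to 0$ with $X\in\Xcal$ and $Y\in\Ycal$ is denoted by $\Xcal*\Ycal$. Unlike \cite{AKT}, we write the torsion class of a torsion pair first.

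\subsection{Finite matrix subgroups.}\label{matrix}
A module $M$ is \emph{endonoetherian}, respectively \emph{endofinite}, if it is noetherian, respectively of finite length, over $\End M$. It is \emph{product-complete} if $\Add M$ is closed under products. In that case $M$ is $\Sigma$-pure-injective.

The \emph{finite matrix subgroups} of $M$ are the groups
$$H_{N,x}(M)=\{f(x)\mid f\in\Hom(N,M)\},$$
where $N$ is finitely generated and $x\in N$. They form a sublattice $\Latt M$ of the lattice of $\End M$-submodules. The module $M$ is $\Sigma$-pure-injective if and only if $\Latt M$ has the descending chain condition, and $\Latt DM$ is anti-isomorphic to $\Latt M$. If $M$ is endofinite, then so is $DM$, we have $\Add M=\Prod M$, and $M$ is a direct sum of copies of finitely many modules with local endomorphism ring. See \cite[\S\S 1.3 and 4.4]{P} for these facts.

\subsection{Tilting modules.}\label{tilt}
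We use the terminology of \cite{GT}. Except in Theorem \ref{endofinite}, tilting modules have projective dimension at most one. Thus a right module $T$ is tilting if $\Gen T$ equals $T^\perp=\operatorname{Ker}\Ext^1(T,-)$. Two tilting modules are \emph{equivalent} if they have the same class $T^\perp$. The \emph{torsion pair of $T$} is the torsion pair $(\Tcal,\Fcal)$ in \m\ with $\Tcal=T^\perp\cap\m$. This gives a bijection between equivalence classes of tilting modules and torsion pairs in \m\ with $DR\in\Tcal$, see \cite{BH,KT}.

Let $\Scal={}^\perp(T^\perp)\cap\m$. Then $T^\perp=\Scal^\perp$ by \cite{BH}, so $T$ is a direct summand of an $\Scal$-filtered module \cite[3.2.4]{GT}. The dual $C=DT$ is a cotilting left module, with cotilting class
$$\Ccal=\Cogen C={}^\perp C=\operatorname{Ker}\Tor_1(T,-)=\operatorname{Ker}\Tor_1(\Scal,-),$$
see \cite[2.2 and 2.3]{AHT}. The torsion pair with torsion-free class $\Ccal$ restricts to $(D\Fcal,D\Tcal)$ in \lm. Finally, $\varinjlim\Scal$ consists of the modules $M$ with $\Tor_j(M,\Ccal)=0$ for all $j>0$, by \cite[2.3]{AT}.

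\subsection{Hearts.}\label{hearts}
The \emph{heart} of a torsion pair $(\Tcal,\Fcal)$ in \m\ is the category $\Hcal$ of all $Y\in D^b(\m)$ with $H^{-1}Y\in\Fcal$, $H^0Y\in\Tcal$, and no other cohomology. It is the heart of a bounded t-structure, and $(\Fcal[1],\Tcal)$ is a torsion pair in $\Hcal$, see \cite{HRS}. So, inside $\Hcal$, the class $\Tcal$ is closed under subobjects and $\Fcal[1]$ under quotients. A map between modules in $\Tcal$ is a monomorphism in $\Hcal$ if and only if its kernel in \m\ lies in $\Fcal$. In particular, a subobject of a module need not be a submodule. The functor $H^{-1}$ sends monomorphisms of $\Hcal$ to injective maps, and $H^0$ sends epimorphisms to surjective maps.

We call $\Hcal$ noetherian or artinian if all its objects are. The functor $Y\mapsto (DY)[1]$ is a duality between $\Hcal$ and the heart of the \emph{dual torsion pair} $(D\Fcal,D\Tcal)$. It exchanges the two chain conditions.

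\subsection{Krull dimension.}\label{kdim}
The Krull dimension of an object $Y$ is defined as for modules \cite[Chapter 6]{MR}. Namely, $\Kdim 0=-1$, and $\Kdim Y\le d$ for an ordinal $d$ if in each descending chain of subobjects almost all factors have Krull dimension less than $d$. Every noetherian object has a Krull dimension. In a short exact sequence, the dimension of the middle term is the maximum of the dimensions of the end terms. By the definition, a noetherian object with $\Kdim Y\le d$ has finite length modulo the Serre subcategory of objects of dimension less than $d$. We denote this length by $\ell_d(Y)$. It is additive, and it vanishes exactly when $\Kdim Y<d$.

\section{Finiteness conditions and the heart}

We begin with a version of the results of \cite[9.9]{AH} and \cite{CMT} that keeps track of the whole lattice of finite matrix subgroups.

\begin{prop}\label{dictionary}
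Let $T$ be a tilting module and $\Hcal$ the heart of its torsion pair.
\begin{enumerate}
\item $\Latt T$ is anti-isomorphic to the lattice of subobjects of $DR$ in $\Hcal$. Every object of $\Hcal$ has a finite filtration by subquotients of $DR$.
\item $T$ is product-complete if and only if it is $\Sigma$-pure-injective, if and only if $\Hcal$ is noetherian.
\item $T$ is endonoetherian if and only if $\Hcal$ is artinian. In this case $\Latt T$ contains all $\End T$-submodules of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use the notation of \ref{tilt}. The subobjects of $DR$ are given by the maps $X\to DR$ with $X\in\Tcal$ and kernel in $\Fcal$. Under $D$ they correspond to the pairs $(N,x)$ with $N\in D\Tcal$, $x\in N$ and $N/Rx\in D\Fcal$. The subobject given by $(N',x')$ is contained in the one given by $(N,x)$ if and only if some map $N\to N'$ sends $x$ to $x'$. By \ref{matrix}, it suffices to show that the order preserving map $(N,x)\mapsto H_{N,x}(C)$ is an isomorphism onto $\Latt C$.

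Let $N$ be any finitely generated left module and $x\in N$. Factoring out the torsion part of $N$ does not change $H_{N,x}(C)$, so assume $N\in D\Tcal$. Let $N_0/Rx$ be the torsion part of $N/Rx$. Since $\Ext^1(N/N_0,C)=0$, we have $H_{N,x}(C)=H_{N_0,x}(C)$. So our map is onto.

Now take two pairs as above with $H_{N',x'}(C)\subseteq H_{N,x}(C)$. The canonical map $\iota\colon N'\to C^I$, where $I=\Hom(N',C)$, is injective, and its cokernel $Q$ lies in ${}^\perp C=\Ccal$. By assumption there is $f\colon N\to C^I$ with $f(x)=\iota(x')$. The induced map $N\to Q$ factors through the torsion module $N/Rx$, so it is zero. Hence $f$ gives a map $N\to N'$ sending $x$ to $x'$.

For the second claim, note that each $X\in\Tcal$ is a subobject of some $DR^m$. If $F\in\Fcal$ has injective envelope $J$, then $F[1]$ is a quotient of $J/F\in\Tcal$ in $\Hcal$.

(2) By (1) and \ref{matrix}, it remains to show that $T$ is product-complete if it is $\Sigma$-pure-injective. Each module in $\Ccal$ is the directed union of finitely generated modules $N\in\Ccal$, and $\Tor_j(-,N)$ commutes with products. So $\varinjlim\Scal$ is closed under products, and it contains every $T^I$. As $T^I\in\Gen T$, the canonical map $T^{(\Hom(T,T^I))}\to T^I$ is onto, with kernel in $T^\perp=\Scal^\perp$. Any map from a finitely generated module to $T^I$ factors through a module in $\Scal$ and therefore lifts. So the epimorphism is pure, and it splits because its source is $\Sigma$-pure-injective.

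(3) By (1), it is enough to prove that $(\End T)x\in\Latt T$ for all $x\in T$. Let $T$ be a direct summand of an $\Scal$-filtered module $T'$. The Hill Lemma \cite[4.2.6]{GT} provides a finitely generated submodule $N\subseteq T'$ containing $x$ such that $T'/N$ is $\Scal$-filtered. Then $\Ext^1(T'/N,T)=0$, so every map $N\to T$ extends to $T'$. Thus $H_{N,x}(T)=(\End T)x$.
\end{proof}

The case in which both chain conditions hold can be treated in any projective dimension. The next result is in the spirit of the correspondence between length hearts and silting objects \cite{KY}.

\begin{thm}\label{endofinite}
An endofinite tilting module $T$ of arbitrary finite projective dimension over an artin algebra is equivalent to a finitely generated tilting module.
\end{thm}

\begin{proof}
The module $C=DT$ is cotilting \cite[2.3]{AHT} and endofinite. In the derived category of all left modules, the complexes $Y$ with $\Hom(Y,C[j])=0$ for $j\ne0$ form the heart $\Gcal$ of a t-structure, and $C$ is an injective cogenerator of $\Gcal$, see \cite{St,PV}. All modules in $\Add C=\Prod C$ are then injective objects of $\Gcal$. We have $R\in\Gcal$, the functor $\Hom(-,C)$ is exact and faithful on $\Gcal$, and $\Hom(R,C)$ has finite length over $\End C$. Therefore $R$ has finite length in $\Gcal$.

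Let $S$ be a composition factor of $R$ in $\Gcal$, and let $I$ be a set. The map $\Hom(-,C)^{(I)}\to\Hom(-,C^{(I)})$ is a monomorphism of exact functors on $\Gcal$. Its cokernel is exact and vanishes at $R$, hence at $S$. Consequently
$$\Hom(S,M[j])^{(I)}\longrightarrow\Hom(S,M^{(I)}[j])$$
is bijective for all sets $I$, all $M\in\Add C$ and all $j$, both sides being zero for $j\neq 0$. Since $DR$ has a finite resolution by modules in $\Add C$, the map is also bijective for $M=DR$, and both sides vanish for almost all $j$. Now $\Hom(S,DR^{(I)}[j])=\Hom(H^{-j}S,DR^{(I)})$, and $H^{-j}S$ embeds in some $DR^{(I)}$. It follows that the modules $H^{-j}S$ are finitely generated and almost all zero. So $\End S$ has finite length over $k$.

Write $C$ as a direct sum of copies of modules $C_1,\dots,C_m$ with local endomorphism ring. An injective object with local endomorphism ring contains no direct sum of two non-zero subobjects. Hence $\Hom(S,C_a)$ is zero or isomorphic to $\End S$. As this holds for each composition factor $S$ of $R$, the module $C_a=\Hom(R,C_a)$ has finite length over $k$.

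Finally, $T$ is pure-injective, so it is a direct summand of $D^2T=DC$, which lies in $\Add(DC_1\oplus\dots\oplus DC_m)$. Thus $\Add T=\Add T'$, where $T'$ is the direct sum of some of the $DC_a$.
\end{proof}

\section{Torsion pairs and towers of weights}

Let $\Wcal$ be a \emph{wide} subcategory of \m, that is, one closed under kernels, cokernels and extensions. A \emph{weight} on $\Wcal$ is a homomorphism $\theta\colon K_0(\Wcal)\to\Z$. Taking subobjects and quotients in $\Wcal$, put
\begin{align*}
\Tcal_\theta&=\{X\in\Wcal\mid\theta(X'')>0\text{ for all non-zero quotients $X''$ of }X\},\\
\Fcal_\theta&=\{X\in\Wcal\mid\theta(X')<0\text{ for all non-zero subobjects $X'$ of }X\},
\end{align*}
and define $\overline\Tcal_\theta$ and $\overline\Fcal_\theta$ by the corresponding weak inequalities. Then $(\Tcal_\theta,\overline\Fcal_\theta)$ and $(\overline\Tcal_\theta,\Fcal_\theta)$ are torsion pairs in $\Wcal$, and the \emph{semistable} objects form a wide subcategory $\Wcal_\theta=\overline\Tcal_\theta\cap\overline\Fcal_\theta$, see \cite[\S 3.1]{BKT}.

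A torsion pair $(\Xcal,\Ycal)$ in $\Wcal$ satisfies $\Tcal_\theta\subseteq\Xcal\subseteq\overline\Tcal_\theta$ if and only if $\theta\ge0$ on $\Xcal$ and $\theta\le0$ on $\Ycal$. In this case an object of $\Xcal$ or $\Ycal$ is semistable exactly when it has weight zero. By \cite[\S 4]{AP}, intersecting with $\Wcal_\theta$ is a bijection from these torsion pairs to all torsion pairs in $\Wcal_\theta$, and
\begin{equation}\label{interval}
\Xcal=\Tcal_\theta*(\Xcal\cap\Wcal_\theta).
\end{equation}

\begin{defn}
A \emph{tower} of height $r\ge0$ is a sequence $\theta_1,\dots,\theta_r$ in which $\theta_i$ is a weight on $\Wcal_i$, where $\Wcal_1=\m$ and $\Wcal_{i+1}=\Wcal_{\theta_i}$. For a torsion pair $(\Tcal,\Fcal)$ in \m\ we put $\Tcal_i=\Tcal\cap\Wcal_i$ and $\Fcal_i=\Fcal\cap\Wcal_i$. The pair is \emph{compatible} with the tower if $\theta_i\ge0$ on $\Tcal_i$ and $\theta_i\le0$ on $\Fcal_i$ for all $i\le r$.
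\end{defn}

If the pair is compatible, then by induction $(\Tcal_i,\Fcal_i)$ is a torsion pair in $\Wcal_i$ for $i\le r+1$, and \eqref{interval} gives $\Tcal=\Tcal_{\theta_1}*\dots*\Tcal_{\theta_r}*\Tcal_{r+1}$. Conversely, for every tower, $\Tcal_{\theta_1}*\dots*\Tcal_{\theta_r}$ is the torsion class of a compatible pair with $\Tcal_{r+1}=0$.

For a compatible pair with heart $\Hcal$, let $\Dcal_i\subseteq D^b(\m)$ be the thick subcategory of complexes with cohomology in $\Wcal_i$, and let $\Hcal_i=\Hcal\cap\Dcal_i$. The standard t-structure and the one with heart $\Hcal$ both restrict to $\Dcal_i$, with hearts $\Wcal_i$ and $\Hcal_i$. So
$$K_0(\Wcal_i)=K_0(\Dcal_i)=K_0(\Hcal_i).$$
On $\Hcal_i$, the additive function $\theta_i(Y)=\theta_i(H^0Y)-\theta_i(H^{-1}Y)$ is non-negative, and it vanishes precisely on $\Hcal_{i+1}$. Hence $\Hcal=\Hcal_1\supseteq\dots\supseteq\Hcal_{r+1}$ is a chain of Serre subcategories.

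\begin{thm}\label{towers}
For a torsion pair $(\Tcal,\Fcal)$ in \m\ with heart $\Hcal$, the following conditions are equivalent.
\begin{enumerate}
\item $\Hcal$ is noetherian.
\item $\Tcal=\Tcal_{\theta_1}*\dots*\Tcal_{\theta_r}$ for a tower in which every $\Tcal_{\theta_i}$ is contravariantly finite in \m.
\end{enumerate}
For any tower as in (2), all objects of $\Hcal$ have Krull dimension at most $r$.
\end{thm}

\begin{proof}
(2)$\Rightarrow$(1). We show by descending induction on $i$ that every chain $Y_1\subseteq Y_2\subseteq\dots\subseteq Y$ with $Y\in\Hcal$ and $Y_j\in\Hcal_i$ is stationary. The submodules $H^{-1}Y_j$ of $H^{-1}Y$ are eventually equal to a fixed module $F$. After discarding finitely many terms and factoring out $F[1]$, we may assume that $Y_j\in\Tcal_i$ for all $j$. This settles the case $i=r+1$, since $\Tcal_{r+1}=0$.

Let $i\le r$. Represent $Y$ by a bounded below complex of finitely generated injectives. Every morphism from a module to $Y$ factors through the module of $0$-cocycles. Taking a right $\Tcal_{\theta_i}$-approximation of that module, we obtain $Z\to Y$ with $Z\in\Tcal_{\theta_i}$ through which all morphisms from $\Tcal_{\theta_i}$ to $Y$ factor. By \eqref{interval}, $Y_j$ has a submodule $X_j\in\Tcal_{\theta_i}$ with $\theta_i(X_j)=\theta_i(Y_j)$. The composite $X_j\to Y_j\to Y$ is a monomorphism in $\Hcal$ and factors through $Z$. So $X_j$ is a subobject of $Z\in\Hcal_i$, and $\theta_i(Y_j)\le\theta_i(Z)$. The non-decreasing sequence of integers $\theta_i(Y_j)$ is therefore constant from some $j_0$ on. Then the subobjects $Y_j/Y_{j_0}$ of $Y/Y_{j_0}$ lie in $\Hcal_{i+1}$, and the induction hypothesis applies.

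For the bound on the dimension, observe that the objects of $\Hcal_{r+1}=\Wcal_{r+1}[1]$ have finite length, and that almost all factors of a descending chain in $\Hcal_i$ lie in $\Hcal_{i+1}$. So the objects of $\Hcal_i$ have Krull dimension at most $r+1-i$.

(1)$\Rightarrow$(2). We first claim that each $Y\in\Hcal$ has a finite filtration whose factors are simple or lie in $\Tcal$. As $Y$ is noetherian, it suffices to find a non-zero subobject of one of these kinds when $Y\ne0$. Choose $0\ne Y'\subseteq Y$ such that $F=H^{-1}Y'$ has minimal length. If $F=0$, then $Y'\in\Tcal$. Otherwise every non-zero subobject $Y''$ of $F[1]\subseteq Y'$ has $H^{-1}Y''=F$, so $F[1]$ is simple.

Suppose that we have constructed a tower $\theta_1,\dots,\theta_{i-1}$ with which $(\Tcal,\Fcal)$ is compatible. For $M\in\m$ with torsion part $tM$, let $\rho_iM$ be the largest subobject of $tM$ in $\Hcal$ that belongs to $\Hcal_i$. It exists by (1) and lies in $\Tcal_i$. Since $\Hcal_i$ is a Serre subcategory, the map $\rho_iM\to M$ induces isomorphisms
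\begin{equation}\label{adjoint}
\Hom(X,\rho_iM)\cong\Hom(X,M)\qquad\text{for all }X\in\Tcal_i.
\end{equation}
Put $E_i=\rho_i(DR)$. By \eqref{adjoint}, every module in $\Tcal_i$ embeds in some $E_i^m$.

If $\Tcal_i=0$, we stop. Otherwise $d_i=\Kdim E_i\ge0$, and by the claim all objects of $\Hcal_i$ have Krull dimension at most $d_i$. The length $\ell_{d_i}$ from \ref{kdim} defines a weight $\theta_i$ on $K_0(\Hcal_i)=K_0(\Wcal_i)$. It is non-negative on $\Hcal_i$, so the pair is compatible with the extended tower, and
$$\Hcal_{i+1}=\{Y\in\Hcal_i\mid\Kdim Y<d_i\}.$$
The $\Tcal_{\theta_i}$-torsion part of $\rho_iM$ gives a right $\Tcal_{\theta_i}$-approximation of $M$, so $\Tcal_{\theta_i}$ is contravariantly finite. The ordinals $d_i$ decrease strictly, so we reach $\Tcal_{r+1}=0$ for some $r$.
\end{proof}

We call the tower just constructed the \emph{canonical tower} of $(\Tcal,\Fcal)$, and keep the notation $\rho_i$, $E_i$, $d_i$ for it. Now we can state the classification.

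\begin{thm}\label{general}
Let $R$ be an artin algebra and $T$ a tilting module with torsion pair $(\Tcal,\Fcal)$.
\begin{enumerate}
\item $T$ is product-complete, or equivalently $\Sigma$-pure-injective, if and only if $\Tcal=\Tcal_{\theta_1}*\dots*\Tcal_{\theta_r}$ for a tower in which every $\Tcal_{\theta_i}$ is contravariantly finite in \m.
\item $T$ is endonoetherian if and only if $\Fcal=\Fcal_{\theta_r}*\dots*\Fcal_{\theta_1}$ for a tower in which every $\Fcal_{\theta_i}$ is covariantly finite in \m. In this case $T$ has finite Krull dimension, at most $r$, over $\End T$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Proposition \ref{dictionary} with Theorem \ref{towers}. For (2), apply the latter to the dual torsion pair, and note that $D\Fcal_\theta=\Tcal_{-\theta\circ D}$.
\end{proof}

The first class $\Tcal_{\theta_1}$ is a torsion class in \m, so it is always contravariantly finite. The next criterion involves no approximations at all.

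\begin{defn}
A finite family $\eta_1,\dots,\eta_r$ of weights on \m\ is \emph{separating} for $(\Tcal,\Fcal)$ if all $\eta_i$ are non-positive on $\Fcal$, and for each non-zero $X\in\Tcal$ some $\eta_i(X)$ is positive.
\end{defn}

Such a family determines the torsion pair, because $\Fcal=\bigcap_i\overline\Fcal_{\eta_i}$.

\begin{prop}\label{dickson}
Let $(\Tcal,\Fcal)$ be a torsion pair in \m. If $[\Tcal]\cap[\Fcal]=0$ and the monoid $[\Fcal]$ is finitely generated, then there is a separating family. If there is a separating family, then the heart is noetherian.
\end{prop}

\begin{proof}
If $[\Fcal]$ is finitely generated, the cone it spans is defined by finitely many integral inequalities $\eta_i\le0$. Each lattice point of this cone has a positive multiple in $[\Fcal]$. So $[\Tcal]\cap[\Fcal]=0$ implies that the $\eta_i$ are separating.

Now let the $\eta_i$ be any separating family, and suppose that $Q_1\to Q_2\to\cdots$ is an infinite sequence of proper epimorphisms in $\Hcal$. The surjections $H^0Q_j\to H^0Q_{j+1}$ are eventually bijective, and we may assume that all of them are. Put $F_j=H^{-1}Q_j$. By Dickson's lemma, applied to the vectors
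$$(\operatorname{length}F_j,\,-\eta_1(F_j),\dots,-\eta_r(F_j))\in\N^{r+1},$$
there are $j<l$ with $\operatorname{length}F_j\le\operatorname{length}F_l$ and $\eta_i(F_l)\le\eta_i(F_j)$ for all $i$. The kernel $K$ of $Q_j\to Q_l$ gives an exact sequence
$$0\to H^{-1}K\to F_j\to F_l\to H^0K\to0.$$
It shows that $\eta_i(H^0K)\le0$ for all $i$, so $H^0K=0$. Comparing lengths, we get $H^{-1}K=0$. Thus $K=0$, a contradiction.
\end{proof}

For general algebras, weights on the whole of \m\ do not suffice.

\begin{ex}\label{gentle}
Let \m\ be the category of finite dimensional representations, over a field, of the quiver $1\rightrightarrows2\rightrightarrows3$ with arrows $a_1,a_2\colon1\to2$ and $b_1,b_2\colon2\to3$ and relations $b_2a_1=b_1a_2=0$. The algebra $R$ is gentle of global dimension two. Let $\theta_1(x)=x_1-x_3$. The indecomposable injectives have dimension vectors $(1,0,0)$, $(2,1,0)$, $(2,2,1)$ and are generated at the vertex $1$. So they lie in $\Tcal_{\theta_1}$.

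Let $X_i$ be the representation of dimension vector $(1,1,1)$ on which $a_i$ and $b_i$ act as $1$ and the other two arrows as $0$. Then $X_1$ and $X_2$ are non-isomorphic simple objects of $\Wcal_2=\Wcal_{\theta_1}$. The syzygy of $X_1$ is generated by an element at the vertex $2$ which is killed by $b_1$. It has no non-zero map to $X_1$, so $\Ext^1(X_1,X_1)=0$.

Let $\theta_2$ be the weight on $\Wcal_2$ that agrees on simple objects with the function $\dim\Hom(X_1,-)-\dim\Ext^1(X_1,-)$. This function is superadditive on short exact sequences, so $\theta_2(Y)\le\dim\Hom(X_1,Y)$ for all $Y\in\Wcal_2$. Hence each non-zero object of $\Tcal_{\theta_2}$ contains $X_1$. By induction on the length, $\Tcal_{\theta_2}=\add X_1$, which is contravariantly finite. So $\Tcal=\Tcal_{\theta_1}*\add X_1$ belongs to a product-complete tilting module. But $X_1\in\Tcal$ and $X_2\in\Fcal$ have the same dimension vector.
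\end{ex}

\section{Dimension vectors over hereditary artin algebras}

In this section $R$ is hereditary. The Euler form
$$\eu MN=\operatorname{length}_k\Hom(M,N)-\operatorname{length}_k\Ext^1(M,N)$$
is then a non-degenerate bilinear form on $\Z^n$. Our aim is the converse of Proposition \ref{dickson}. The first step extends the weights of the canonical tower from $\Tcal_i$ to \m.

\begin{lem}\label{extend}
Let $(\Tcal,\Fcal)$ have noetherian heart and canonical tower $\theta_1,\dots,\theta_r$.
\begin{enumerate}
\item $\Ext^1(\Tcal_i,E_i)=0$. If $0\to X\to I^0\to I^1\to0$ is an injective resolution in \m\ of $X\in\Tcal_i$, there is an exact sequence $0\to X\to\rho_iI^0\to\rho_iI^1\to0$.
\item There are $\alpha_1,\dots,\alpha_r\in\N^n$ such that the weights $\eu{\alpha_i}-$ are separating.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $0\to E_i\to Z\to Z'\to0$ be exact with $Z'\in\Tcal_i$. Then $Z\in\Tcal_i$. The map $E_i\to DR$ extends to $Z$, and by \eqref{adjoint} the extension comes from a map $Z\to E_i$. Again by \eqref{adjoint}, this map is a retraction.

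The embedding $X\to I^0$ factors through an embedding $X\to\rho_iI^0$, whose cokernel $Q$ lies in $\Tcal_i$. We get a morphism from $0\to X\to\rho_iI^0\to Q\to0$ to the injective resolution, which is the identity on $X$. For $X'\in\Tcal_i$ we have $\Ext^1(X',\rho_iI^0)=0$. So the Five Lemma shows that $\Hom(X',Q)\to\Hom(X',I^1)$ is bijective. Therefore $Q\cong\rho_iI^1$.

(2) The indecomposable injectives form a basis of $\Z^n$. So there is a weight $\eta_i$ on \m\ with $\eta_i(I)=\theta_i(\rho_iI)$ for all injective $I$. These values are non-negative, so a positive multiple of $\eta_i$ has the form $\eu{\alpha_i}-$ with $\alpha_i\in\N^n$.

Let $F\in\Fcal$ have injective resolution $0\to F\to I^0\to I^1\to0$. The kernel $K$ of $\rho_iI^0\to\rho_iI^1$ in $\Hcal$ lies in $\Tcal_i$. Since $\Hom(K,F)=0$, the map $\Hom(K,\rho_iI^0)\to\Hom(K,\rho_iI^1)$ is injective by \eqref{adjoint}. Thus $K=0$, and
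$$\eta_i(F)=\theta_i(\rho_iI^0)-\theta_i(\rho_iI^1)\le0.$$
On the other hand, $\eta_i$ agrees with $\theta_i$ on $\Tcal_i$ by (1). A non-zero $X\in\Tcal$ lies in $\Tcal_i\setminus\Tcal_{i+1}$ for some $i\le r$, and then $\eta_i(X)=\theta_i(X)>0$.
\end{proof}

The second step provides a substitute for the general representation of a given dimension vector.

\begin{lem}\label{generic}
Let $(\Tcal,\Fcal)$ be a torsion pair whose heart is noetherian or artinian. Then each $x\in\N^n$ can be written as $x=[X]+[F]$ with $X\in\Tcal$, $F\in\Fcal$ and $\Ext^1(X,F)=0$.
\end{lem}

\begin{proof}
Start with the torsion part $X$ and the torsion-free part $F$ of any module of dimension vector $x$. A non-zero element of $\Ext^1(X,F)$ is a non-zero morphism $X\to F[1]$ in $\Hcal$. Its kernel is a proper subobject $X'\in\Tcal$ of $X$, and its cokernel is a proper quotient $F'[1]$ of $F[1]$ with $F'\in\Fcal$. Moreover $[X']+[F']=x$. Replace $(X,F)$ by $(X',F')$ and repeat. Either chain condition forces the process to stop.
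\end{proof}

\begin{thm}\label{monoid}
Let $R$ be a hereditary artin algebra. For a torsion pair $(\Tcal,\Fcal)$ in \m, the following conditions are equivalent.
\begin{enumerate}
\item The heart is noetherian.
\item There is a separating family of weights.
\item $[\Tcal]\cap[\Fcal]=0$, and the monoid $[\Fcal]$ is finitely generated.
\end{enumerate}
In this case $[\Fcal]$ is the set of all lattice points of a rational polyhedral cone.
\end{thm}

\begin{proof}
Proposition \ref{dickson} gives (3)$\Rightarrow$(2)$\Rightarrow$(1). Assume (1), and choose $\alpha_1,\dots,\alpha_r$ as in Lemma \ref{extend}(2). Their existence shows that $[\Tcal]\cap[\Fcal]=0$. Let $\Pi$ be the set of all $\beta\in\N^n$ such that $\eu\beta-$ is non-positive on $\Fcal$ and $\beta\le\alpha_i$ componentwise for some $i$. This set is finite, so by Gordan's lemma it suffices to prove that
$$[\Fcal]=\{x\in\N^n\mid\eu\beta x\le0\text{ for all }\beta\in\Pi\}.$$
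The inclusion $\subseteq$ is clear. Let $x\in\N^n\setminus[\Fcal]$, and write $x=[X]+[F]$ as in Lemma \ref{generic}. Then $X\ne0$, so $\eu\alpha X>0$ for some $\alpha=\alpha_i$.

Consider the weight $\zeta=-\eu-X$. The torsion pair $(\overline\Tcal_\zeta,\Fcal_\zeta)$ has artinian heart, since its dual is separated by the single weight $-\zeta\circ D$. So Lemma \ref{generic} yields
$$\alpha=[U]+[Z]\quad\text{with}\quad U\in\overline\Tcal_\zeta,\quad Z\in\Fcal_\zeta,\quad\Ext^1(U,Z)=0.$$
We show that $\eu Zx>0$ and $[Z]\in\Pi$, which will finish the proof.

As $\eu UX\le0$, we have $\eu ZX>0$. Every non-zero submodule $Z'$ of $Z$ satisfies $\eu{Z'}X>0$, and so admits a non-zero map to $X$. Hence $Z$ is filtered by submodules of $X$. Since $R$ is hereditary and $\Ext^1(X,F)=0$, it follows that $\Ext^1(Z,F)=0$. Thus $\eu Zx=\eu ZX+\eu ZF>0$.

Clearly $[Z]\le\alpha$. Suppose that the weight $\xi=\eu Z-$ is positive on some module in $\Fcal$. Then that module has a non-zero submodule $F'\in\Tcal_\xi$, and $F'\in\Fcal$. Every non-zero factor module of $F'$ receives a non-zero map from $Z$, so $F'$ is filtered by factor modules of $Z$. Since $R$ is hereditary and $\Ext^1(U,Z)=0$, we get $\Ext^1(U,F')=0$. But then $\eu\alpha{F'}=\eu U{F'}+\eu Z{F'}>0$, contrary to the choice of the $\alpha_i$.
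\end{proof}

\begin{thm}\label{main}
Let $R$ be a hereditary artin algebra and $T$ a tilting module with torsion pair $(\Tcal,\Fcal)$.
\begin{enumerate}
\item $T$ is product-complete, or equivalently $\Sigma$-pure-injective, if and only if $[\Tcal]\cap[\Fcal]=0$ and the monoid $[\Fcal]$ is finitely generated.
\item $T$ is endonoetherian if and only if $[\Tcal]\cap[\Fcal]=0$ and the monoid $[\Tcal]$ is finitely generated.
\item $T$ has both properties if and only if it is equivalent to a finitely generated tilting module.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2), use Proposition \ref{dictionary} and apply Theorem \ref{monoid} to $(\Tcal,\Fcal)$ and to its dual. By Proposition \ref{dictionary}, $T$ has both properties exactly when it is endofinite, and this depends only on the equivalence class of $T$. So (3) follows from Theorem \ref{endofinite}.
\end{proof}

The finite Krull dimension found in Theorem \ref{general} can now be bounded in terms of $R$ alone.

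\begin{thm}\label{krull}
Let $R$ be a hereditary artin algebra with $n$ simple modules. If a torsion pair in \m\ has noetherian heart $\Hcal$, then all objects of $\Hcal$ have Krull dimension at most $n/2$. In particular, an endonoetherian tilting module has Krull dimension at most $n/2$ over its endomorphism ring.
\end{thm}

\begin{proof}
The second statement follows from the first by Proposition \ref{dictionary} and duality. For the first, we may assume $\Tcal\ne0$, and we use the canonical tower. The maximal Krull dimension in $\Hcal$ is $d=d_1$, which is finite by Theorem \ref{towers}. Whenever $d_i\ge1$, the definition of Krull dimension provides a chain
\begin{equation}\label{descending}
E_i\supseteq X_0\supseteq X_1\supseteq\cdots
\end{equation}
all of whose factors have dimension at most $d_i-1$, with equality infinitely often. These factors lie in $\Hcal_{i+1}$. So if $d_i\ge2$, then $\Tcal_{i+1}\ne0$ and $d_{i+1}=d_i-1$. Hence $r\ge d$, and $d_i\ge1$ for all $i\le d$.

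Let $\Ecal_i\subseteq\Dcal_i$ be the thick subcategory generated by $\Tcal_i$. By Lemma \ref{extend}(1) it is generated by $E_i$, and $\Ext^1(E_i,E_i)=0$. The indecomposable summands of such a module can be arranged in an exceptional sequence \cite[\S 4]{HR}. So the inclusion of $\Ecal_i$ in $D^b(\m)$ has a left adjoint $\lambda_i$. With $\Pcal_i=\{P\in\Ecal_i\mid\Hom(P,\Ecal_{i+1})=0\}$, each $Y\in\Ecal_i$ lies in a triangle
$$P\to Y\to\lambda_{i+1}Y\to P[1],\qquad P\in\Pcal_i,$$
and $K_0(\Ecal_i)=K_0(\Pcal_i)\oplus K_0(\Ecal_{i+1})$. Likewise, $K_0(\Ecal_1)$ is a direct summand of $\Z^n$. So it is enough to show that $K_0(\Pcal_i)$ has rank at least two for each $i\le d$.

Suppose that its rank is at most one. Then $\Pcal_i\cap\Dcal_{i+1}=0$. Indeed, every complex is the direct sum of its shifted cohomology modules, so otherwise $\Pcal_i$ would contain a non-zero module from $\Wcal_{i+1}$. Its class would span $K_0(\Pcal_i)\otimes\mathbb Q$. Then $\theta_i$ would vanish on $K_0(\Pcal_i)$ as well as on $K_0(\Ecal_{i+1})$, whereas $\theta_i(E_i)>0$. The triangle now shows that $\Ecal_i\cap\Dcal_{i+1}=\Ecal_{i+1}$.

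The objects $X_j$ in \eqref{descending} lie in $\Tcal_i$, so $X_0/X_j\in\Ecal_i\cap\Dcal_{i+1}=\Ecal_{i+1}$. Hence the epimorphism $X_0\to X_0/X_j$ factors through $\lambda_{i+1}X_0$. Let $Z\in\Hcal_{i+1}$ be the zeroth cohomology of $\lambda_{i+1}X_0$ for the t-structure with heart $\Hcal$. Then all $X_0/X_j$ are quotients of $Z$. This is impossible, because $\ell_{d_i-1}(Z)$ is finite while the numbers $\ell_{d_i-1}(X_0/X_j)$ are unbounded.
\end{proof}

The next example shows that the bound is attained, and that towers of arbitrary height are needed even for path algebras.

\begin{ex}\label{chain}
Let \m\ be the category of finite dimensional representations, over a field, of the quiver
$$Q_m\colon\quad1\rightrightarrows2\to3\rightrightarrows4\to\cdots\to2m-1\rightrightarrows2m.$$
The representations whose restriction to each of the $m$ Kronecker subquivers is preinjective (possibly zero) form a torsion class $\Tcal$ containing $DR$. Let $e_v$ be the unit vectors, and put $\delta_i=e_{2i-1}+e_{2i}$. Then $j\delta_i+e_{2i-1}\in[\Tcal]$ for all $j\ge0$. As $\eu XF\le0$ for $X\in\Tcal$ and $F\in\Fcal$, the weights
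$$\eta_i(x)=\eu{\delta_i}x=x_{2i-1}-x_{2i}-x_{2i+1}\qquad(\text{where }x_{2m+1}=0)$$
are non-positive on $\Fcal$. If $0\ne X\in\Tcal$ and the $i$-th Kronecker subquiver is the last on which $X$ is non-zero, then $\eta_i(X)>0$. So the $\eta_i$ are separating, the heart $\Hcal$ is noetherian, and $\Tcal$ belongs to a product-complete tilting module.

Let $d(m)$ be the maximal Krull dimension in $\Hcal$. We claim that $d(m)=m$. For $m=1$ the monoid $[\Tcal]$ is not finitely generated, so $\Hcal$ is not artinian and $d(1)\ge1$.

A representation lies in $\Fcal$ if its socle is concentrated at the vertex $2m$ and its restriction to the last Kronecker subquiver has no non-zero preinjective summand. This shows that $R\in\Fcal$. It also shows that $[\Fcal]$ contains $\delta_1+\dots+\delta_m$, and $e_{2i-1}+\delta_i+\dots+\delta_m$ for $i<m$: use identity maps between one-dimensional spaces, and the injective Kronecker module of dimension vector $(2,1)$. The first weight $\theta_1$ of the canonical tower is non-positive on these vectors. It is non-negative on all $j\delta_i+e_{2i-1}$, hence on $\delta_i$ and $e_{2i-1}$. So it vanishes on every $\delta_i$, and on $e_{2i-1}$ for $i<m$. Thus $\theta_1$ is a positive multiple of $\eta_m$.

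For $m\ge2$ it follows that $\Tcal_2$ is the torsion class defined in the same way for $Q_{m-1}$. By \ref{hearts}, its modules have the same subobjects in both hearts. Hence $d(m)=d_1>d_2=d(m-1)$. Together with Theorem \ref{krull}, this proves the claim.

By Theorem \ref{towers}, every tower describing $\Tcal$ as in that theorem has height at least $m$. Moreover, since $R\in\Fcal$, the dual torsion pair belongs to a tilting left module. By Proposition \ref{dictionary}, this module is endonoetherian of Krull dimension exactly $m=n/2$.
\end{ex}

\section{Representation type}

Now let $R$ be an indecomposable hereditary artin algebra. Its centre is a field, over which $R$ is finite dimensional. It is of finite, tame or wild type according as the quadratic form $q(x)=\eu xx$ is positive definite, positive semidefinite but not definite, or indefinite \cite{DR}.

\begin{thm}\label{type}
The number of equivalence classes of large product-complete tilting modules is
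\begin{enumerate}
\item zero if $R$ is of finite representation type,
\item finite and non-zero if $R$ is tame,
\item countably infinite if $R$ is wild.
\end{enumerate}
The same holds for large endonoetherian tilting modules.
\end{thm}

\begin{proof}
In case (1) there are no large tilting modules. Case (2) is due to Angeleri H\"ugel and S\'anchez \cite[Theorem A and \S 5]{AS}. They parametrize the large tilting modules by pairs $(Y,\Lambda)$, where $Y$ runs through a finite non-empty set and $\Lambda$ is a set of tubes. The endonoetherian ones are those with $\Lambda=\emptyset$, and the $\Sigma$-pure-injective ones are those for which $\Lambda$ contains all tubes.

Let $R$ be wild. There are only countably many finite families of weights on \m\ or \lm. So by Proposition \ref{dictionary} and Theorem \ref{monoid}, there are at most countably many tilting modules of either kind, up to equivalence.

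Replacing the coordinates of a vector by their absolute values does not increase $q$. Hence the open cone $\Omega=\{\alpha\in\mathbb R_{>0}^n\mid q(\alpha)<0\}$ is non-empty. Let $\alpha\in\Omega\cap\Z^n$ and $\theta=\eu\alpha-$. This weight is positive on all non-zero injectives, and factor modules of injectives are injective. So $DR\in\Tcal_\theta\subseteq\overline\Tcal_\theta$. Let $W_\alpha$ and $L_\alpha$ be tilting modules with torsion pairs $(\Tcal_\theta,\overline\Fcal_\theta)$ and $(\overline\Tcal_\theta,\Fcal_\theta)$. By Theorem \ref{general}, $W_\alpha$ is product-complete and $L_\alpha$ is endonoetherian.

To count them, we attach to a tilting module $T$ with heart $\Hcal$ the closed convex cone
$$P(T)=\{\alpha\in\mathbb R^n\mid\eu\alpha Y\ge0\text{ for all }Y\in\Hcal\},$$
which is the heart cone of \cite{BPPW}. Both $P(W_\alpha)$ and $P(L_\alpha)$ contain $\alpha$. If $T$ is finitely generated, it is a projective generator of the length category $\Hcal$. Then $P(T)$ is spanned by the dimension vectors of the summands of $T$, so $q\ge0$ on $P(T)$. It follows that $W_\alpha$ and $L_\alpha$ are large.

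If $T$ is large, then $P(T)$ has empty interior. For suppose that $\alpha$ is an integral interior point. Since the Euler form is non-degenerate, $\eu\alpha-$ is positive on the non-zero objects of $\Tcal$ and of $\Fcal[1]$, hence on all non-zero objects of $\Hcal$. Then $\Hcal$ is a length category, and $T$ is endofinite by Proposition \ref{dictionary}. This contradicts Theorem \ref{endofinite}.

Finitely many closed cones with empty interior cannot cover $\Omega\cap\Z^n$. So the $W_\alpha$ fall into infinitely many equivalence classes, and so do the $L_\alpha$.
\end{proof}

\begin{rem}
The results of \cite{AKT} on $W$ and $L$ are recovered as follows. Let $R$ be representation-infinite, so that $W$ and $L$ are large. If $R$ is tame and $\theta$ is the defect, then $\Tcal_\theta$ consists of the preinjective modules and $\Fcal_\theta$ of the preprojective ones. By Theorem \ref{general}, $W$ is product-complete and $L$ is endonoetherian. By Theorem \ref{main}(3), neither has the other property.

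Conversely, suppose that $W$ or $L$ has one of the two properties, and let $\Hcal$ be its heart. The Auslander--Reiten translation $\tau$ of $D^b(\m)$ restricts to an autoequivalence of $\Hcal$. So the length function $\ell_{d_1}$ of $\Hcal$, or of its dual, is a non-zero $\tau$-invariant weight which is non-negative on $\Hcal$. As $DR\in\Hcal$, a positive multiple of it equals $\eu\alpha-$ with $0\ne\alpha\in\N^n$. Then $\eu\alpha x=\eu\alpha{\tau x}=-\eu x\alpha$ for all $x$. Thus $\alpha$ is a non-zero non-negative radical vector of $q$, and such a vector exists only in the tame case \cite{DR}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AbP} {\sc D.~Abramovich and A.~Polishchuk}, {\sl Sheaves of t-structures and valuative criteria for stable complexes}, J. reine angew. Math. {\bf 590} (2006), 89--130.

\bibitem{A} {\sc L.~Angeleri H\"ugel}, {\sl Torsion pairs via cosilting mutation}, arXiv:2602.18341.

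\bibitem{AH} {\sc L.~Angeleri H\"ugel and D.~Herbera}, {\sl Mittag-Leffler conditions on modules}, Indiana Univ. Math. J. {\bf 57} (2008), 2459--2517.

\bibitem{AHT} {\sc L.~Angeleri H\"ugel, D.~Herbera and J.~Trlifaj}, {\sl Tilting modules and Gorenstein rings}, Forum Math. {\bf 18} (2006).

\bibitem{AKT} {\sc L.~Angeleri H\"ugel, O.~Kerner and J.~Trlifaj}, {\sl Large tilting modules and representation type}, arXiv:0804.0815.

\bibitem{AK} {\sc L.~Angeleri H\"ugel and D.~Kussin}, {\sl Tilting and cotilting modules over concealed canonical algebras}, Math. Z. {\bf 285} (2017), 821--850.

\bibitem{AS} {\sc L.~Angeleri H\"ugel and J.~S\'anchez}, {\sl Tilting modules over tame hereditary algebras}, J. reine angew. Math. {\bf 682} (2013), 1--48.

\bibitem{AT} {\sc L.~Angeleri H\"ugel and J.~Trlifaj}, {\sl Direct limits of modules of finite projective dimension}, in: Rings, Modules, Algebras, and Abelian Groups, LNPAM 236, M.~Dekker (2004), 27--44.

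\bibitem{As} {\sc S.~Asai}, {\sl Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

\bibitem{AP} {\sc S.~Asai and C.~Pfeifer}, {\sl Wide subcategories and lattices of torsion classes}, Algebr. Represent. Theory {\bf 25} (2022), 1611--1629.

\bibitem{BKT} {\sc P.~Baumann, J.~Kamnitzer and P.~Tingley}, {\sl Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES {\bf 120} (2014), 113--205.

\bibitem{BH} {\sc S.~Bazzoni and D.~Herbera}, {\sl One dimensional tilting modules are of finite type}, Algebr. Represent. Theory {\bf 11} (2008), 43--61.

\bibitem{BPPW} {\sc N.~Broomhead, D.~Pauksztello, D.~Ploog and J.~Woolf}, {\sl The heart fan of an abelian category}, arXiv:2310.02844.

\bibitem{CMT} {\sc R.~Colpi, F.~Mantese and A.~Tonolo}, {\sl Cotorsion pairs, torsion pairs, and $\Sigma$-pure-injective cotilting modules}, J. Pure Appl. Algebra {\bf 214} (2010), 519--525.

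\bibitem{DW} {\sc H.~Derksen and J.~Weyman}, {\sl Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. {\bf 13} (2000), 467--479.

\bibitem{DR} {\sc V.~Dlab and C.~M.~Ringel}, {\sl Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. {\bf 173} (1976).

\bibitem{GT} {\sc R.~G\"obel and J.~Trlifaj}, {\sl Approximations and Endomorphism Algebras of Modules}, W.~de Gruyter, Berlin 2006.

\bibitem{HRS} {\sc D.~Happel, I.~Reiten and S.~O.~Smal\o}, {\sl Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. {\bf 575} (1996).

\bibitem{HR} {\sc D.~Happel and C.~M.~Ringel}, {\sl Tilted algebras}, Trans. Amer. Math. Soc. {\bf 274} (1982), 399--443.

\bibitem{HM} {\sc M.~Hrbek and L.~Martini}, {\sl Product-complete tilting complexes and Cohen-Macaulay hearts}, arXiv:2307.16722.

\bibitem{KT} {\sc O.~Kerner and J.~Trlifaj}, {\sl Tilting classes over wild hereditary algebras}, J. Algebra {\bf 290} (2005), 538--556.

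\bibitem{KY} {\sc S.~Koenig and D.~Yang}, {\sl Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras}, Doc. Math. {\bf 19} (2014), 403--438.

\bibitem{MR} {\sc J.~C.~McConnell and J.~C.~Robson}, {\sl Noncommutative Noetherian Rings}, Graduate Studies in Math. 30, AMS, Providence 2001.

\bibitem{P} {\sc M.~Prest}, {\sl Purity, Spectra and Localisation}, Cambridge Univ. Press, Cambridge 2009.

\bibitem{PV} {\sc C.~Psaroudakis and J.~Vit\'oria}, {\sl Realisation functors in tilting theory}, Math. Z. {\bf 288} (2018), 965--1028.

\bibitem{Sch} {\sc A.~Schofield}, {\sl General representations of quivers}, Proc. London Math. Soc. {\bf 65} (1992), 46--64.

\bibitem{St} {\sc J.~\v S\v tov\'\i\v cek}, {\sl Derived equivalences induced by big cotilting modules}, Adv. Math. {\bf 263} (2014), 45--87.

\end{thebibliography}
\end{document}
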